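# Relaxation and Critical Properties of the Domany–Kinzel Automaton without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetization of the Domany–Kinzel automaton, with $p_1,p_2<1$, relaxes exponentially at every point of the active phase, including its chaotic part. We also prove that this phase is open, that the transition is continuous, and that complete convergence holds whenever survival is possible. The stationary magnetization is infinitely differentiable throughout the phase, which therefore contains no further critical point. In the non-monotone region $p_2<p_1$, complete convergence was known only for $p_1$ close to 1.

---

Much of the rigorous theory of stochastic cellular automata rests on monotonicity: adding particles now can only add particles later. Rules dominated by XOR lack this property, and their behaviour near the onset of activity has mostly been a matter for simulation.

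The standard test case is the Domany–Kinzel automaton [1]. We keep one of its two independent sublattices, so that the sites at time $t$ form the row $\mathbb Z+t/2$. For a subset $A$ of a row and a site $y$ of the next row, put
$$F(A)(y)=0,\ p_1,\ p_2\qquad\text{according as}\qquad |A\cap\{y-\tfrac12,y+\tfrac12\}|=0,\ 1,\ 2 .$$
Given the occupied set $\xi_t$, each site $y$ belongs to $\xi_{t+1}$ independently with probability $F(\xi_t)(y)$. We take $(p_1,p_2)\in\Sigma=[0,1)^2$.

Let $\theta(A)$ be the probability of surviving forever from $\xi_0=A$, and write $\theta=\theta(\{0\})$. The *active phase* is $\mathcal A=\{\theta>0\}\subset\Sigma$. It contains the chaotic phase, in which damage spreads [2]. The *magnetization* $m(t)$ is the density of $\xi_t$ when $\xi_0$ is Bernoulli with density $\alpha\in(0,1)$.

Nicolis [3] simulated up to four million sites and reported exponential relaxation of $m(t)$ at sample points of the phase diagram. He also examined a conjecture that there are further critical points inside the active and chaotic phases.

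For $p_1\le p_2$ the rule is monotone, and the theory of oriented percolation and attractive systems is available [4–6]. For $p_2<p_1$ much less has been proved. Block constructions give survival for annihilating systems with small noise [7, 8]. The closest result is that of Katori, Konno and Tanemura [9], who proved limit theorems in the non-monotone region and deduced complete convergence for $p_1$ close to 1. With Sudbury they found the self-duality used below [10]. Recent general results on non-monotone systems assume either a comparison with supercritical percolation [11] or a sign condition on the rates [12].

Here we assume only survival. Below, $B$ is a finite nonempty subset of $\mathbb Z$, shifted by $1/2$ when $t$ is odd. For a law $\nu$, we write $\nu(B)$ for the probability that all of $B$ is occupied.

**Theorem.**

(a) *$\mathcal A$ is open in $\Sigma$. The function $\theta$ is continuous on $\Sigma$, vanishes on the boundary of $\mathcal A$ in $\Sigma$, and is $C^\infty$ on $\mathcal A$.*

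(b) *At every point of $\mathcal A$ there is a stationary law $\nu$ such that, for Bernoulli initial data, $|P(B\subset\xi_t)-\nu(B)|\le Ce^{-ct}$. In particular,*
$$|m(t)-m(\infty)|\le Ce^{-ct},\qquad m(\infty)=\frac{p_1^2\,\theta}{2p_1-p_2}.$$

(c) *At every point of $\mathcal A$ and for every initial set $A$, we have $P_A(B\subset\xi_t)\to\theta(A)\nu(B)$. If $A$ is finite, the error is at most $Ce^{-ct}$.*

(d) *Outside $\mathcal A$, $m(t)\to0$. On the boundary of $\mathcal A$, $m(t)\ge c/t$ for $t\geq1$.*

*In (b) and (c), the constants $c,C>0$ may depend on $B$ and on the initial data, but are locally uniform on $\mathcal A$.*

The existence of $\nu$ and the formula for its density follow from the earlier duality theory [9, 10]. The new statements are (a), the exponential rates, and complete convergence on all of $\mathcal A$.

As in Bezuidenhout and Grimmett [6], we show that survival implies a finite-size criterion involving "seeds". Their argument uses monotonicity and the FKG inequality. We replace the first by a pruning inequality (Lemma 2), which is related to the use of thinning in duality theory [13]. We avoid the second by a sumset argument (Lemma 5), which shows that a surviving cluster spreads faster than a random walk.

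We begin with duality. If $p_1\le1/2$, the automaton is dominated by the monotone rule $(1/2,1)$. Under that rule the length of an occupied interval is a symmetric random walk, so $\theta=0$. If $p_1<1/2$, counting parents also gives $m(t+1)\le\max(2p_1,p_2)\,m(t)$. So assume from now on that $p_1\ge1/2$, and set
$$p=\max(p_1,p_2),\qquad \kappa=\frac{2p_1-p_2}{p_1^2}\in(0,4],\qquad z=\frac{p_2}{p_1}-1 .$$
Then $1-\kappa p_1=z$ and $1-\kappa p_2=z^2$, so $\kappa p\le2$. Fix $\rho\in(0,1-p)$ with $\rho\ne p_2$. Note that $\rho<p_1$ and $\kappa\rho p<1$.

A *field* is a function from a row to $[0,p]$. It is *finite* if its support is finite. With independent uniform variables $U(x,t)$ on $[0,1]$, the automaton becomes a Markov chain on fields:
$$\xi_t=\{x:U(x,t)<f_t(x)\},\qquad f_{t+1}=F(\xi_t).$$
We write $P_f,E_f$ when $f_0=f$, and $q(f)=1-\theta(f)$ for the extinction probability. If $\xi_t$ is finite and nonempty, the extreme sites of $\operatorname{supp}f_{t+1}$ lie $1/2$ beyond those of $\xi_t$ and carry the value $p_1$.

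For two fields on the same row, define
$$\langle f,g\rangle=\prod_x\bigl(1-\kappa f(x)g(x)\bigr).$$
All factors lie in $[-1,1]$. They are positive if one of the two fields is at most $\rho$.

**Lemma 1.** *If $f$ or $g$ is finite, then*
$$E_f\langle f_t,g\rangle=E_g\langle f,g_t\rangle,\tag{1}$$
$$|\langle f,g\rangle|\le\langle\rho1_S,g\rangle\quad\text{whenever } f\ge\rho\text{ on }S.\tag{2}$$

*Proof.* Identity (1) is the self-duality of [10]. For sets $A,A'$ in adjacent rows, both $\langle F(A),1_{A'}\rangle$ and $\langle1_A,F(A')\rangle$ equal $z$ raised to the number of adjacent pairs in $A\times A'$. Averaging over independent Bernoulli sets with densities $f$ and $g$ gives (1) for $t=1$, and the Markov property gives it for all $t$. This also covers initial densities with values in $[0,1]$.

For (2), let $x\in S$. Then $\kappa g(x)(f(x)+\rho)\le2$, and hence $|1-\kappa f(x)g(x)|\le1-\kappa\rho g(x)$. ∎

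For finite fields put
$$\Phi(f,g)=\sum_y\bigl(1-\langle f,g^y\rangle\bigr),\qquad g^y=g(\cdot-y),$$
where $y$ runs over the shifts taking the row of $g$ to that of $f$. Every term is nonnegative. By (1), independent chains satisfy
$$E\,\Phi(f_{t+s},g_0)=E\,\Phi(f_t,g_s).\tag{3}$$

This is enough for the statement about the frozen phase and its boundary.

*Proof of (d).* Take $g_0=\rho1_{\{0\}}$. By (1),
$$\kappa\rho\,m(t)=E\,[1-\langle\alpha,g_t\rangle].$$
For $t\ge1$ the integrand vanishes if $g_t=0$, and otherwise lies between $1-|1-\kappa\alpha p_1|>0$ and $2$. So $m(t)$ is comparable to $P(g_t\neq0)$, which tends to zero outside $\mathcal A$.

Let $\chi(t)=E|\xi_t|$ for $\xi_0=\{0\}$. Since $\Phi(f,g)\le\kappa\sum f\sum g$, identity (3) with $f_0=g_0$ gives $\chi(t+s)\le\chi(t)\chi(s)$. Thus $\chi(t)\ge1$ on $\mathcal A$, and by continuity on its closure. As $|\xi_t|\le t+1$, the probability of surviving to time $t$ is there at least $1/(t+1)$. ∎

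For the active and chaotic phases we need a way to discard particles. A *pruned process* $(h_t)$ starts from $\rho1_S$, with $S$ finite, and follows the automaton, with one extra option. After any step, the current field may be replaced by $\rho1_{S'}$, where $S'$ is any set on which that field is at least $\rho$. The choice may depend on the past and on additional independent randomness. Choosing $S'=\emptyset$ is called *giving up*. The process is *confined* to an interval $D$ if every $h_t$, after any replacement, is supported in $D$.

**Lemma 2.** (i) *Let $h^1,\dots,h^j$ be pruned processes started from $\rho1_{S_i}$ and confined to intervals $D_i$ at mutual distances greater than 1. If $f\ge\rho$ on $\bigcup S_i$ and $g$ is finite, then*
$$E_f\langle f_t,g\rangle\le\prod_iE\langle h^i_t,g\rangle .$$

(ii) *Let $f$ be finite with $f\ge\rho$ on $S$, and let $D$ be a closed interval. The probability that $f_1,\dots,f_t$ are all supported in $D$ is no larger under $P_f$ than under $P_{\rho1_S}$.*

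*Proof.* (i) Let $\Pi$ be the transition operator of the chain, and put $\varphi^i_t(g)=E\langle h^i_t,g\rangle$. Applying (1) to one step and (2) to the replacement gives
$$\Pi\varphi^i_t\le\varphi^i_{t+1}.$$
Since $\varphi^i_0\ge0$, all the functions $\varphi^i_t$ and $\Pi\varphi^i_t$ are nonnegative, although the pairing itself can be negative.

The function $\varphi^i_t$ depends only on the restriction of its argument to $D_i$. Given $g_0$, the restrictions of $g_1$ to the different $D_i$ are independent. Hence
$$\Pi\prod_i\varphi^i_t=\prod_i\Pi\varphi^i_t\le\prod_i\varphi^i_{t+1}.$$
By (2), $\langle f,\cdot\rangle\le\prod_i\varphi^i_0$. Apply $\Pi^t$ and use (1).

(ii) If $p_1\le p_2$, this is monotonicity. Suppose $p_2<p_1$, so that $1/\kappa\le p$. Let $D'$ be $D$ shortened by $1/2$ at each end. The event in question is $\{\xi_0,\dots,\xi_{t-1}\subset D'\}$. We claim that its probability is $E\langle f,\psi_t\rangle$ for a random field $\psi_t$ whose law does not depend on the values of $f$. Then (2) finishes the proof.

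Start with $\psi_0=0$. Given $\psi_t$, let $\psi'_t$ be its image under one step of the chain. By (1), conditionally on $\xi_0=A$, the probability that $\xi_1,\dots,\xi_t\subset D'$ is $E\langle1_A,\psi'_t\rangle$. Multiplying by the indicator of $A\subset D'$ amounts to resetting $\psi'_t$ to $1/\kappa$ outside $D'$. Call the result $\psi_{t+1}$, and average over $A$. ∎

A field has an *$n$-seed* at the site $x$ if it is at least $\rho$ on $x+\{-n,\dots,n\}$. Put $\sigma_n=\rho1_{\{-n,\dots,n\}}$ and $u_n=2n+2$.

**Lemma 3.** *For a field $f$, a site $x$ and $u\ge1$, there is an event $\mathcal E(x,u)$ on which $f_u=p_1$ at all sites within $u/2-1$ of $x$. It has probability at least $f(x)\rho^{u(2u+1)}$ and depends only on the $U(y,s)$ with $|y-x|\le u$ and $s<u$.*

*Consequently there is $\gamma_n\in(0,\rho]$, depending only on $n$ and $\rho$, such that for every set $Q$,*
$$P_f(f_{u_n}\text{ has no $n$-seed at a site of }Q)\le\langle f,\gamma_n1_Q\rangle.\tag{4}$$

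*Proof.* Prescribe the following occupied sets within distance $u$ of $x$, at times less than $u$. At time $2k$ take $A_k=x+\{-k,-k+2,\dots,k\}$. At time $2k+1$ take $A_k-\frac12$, together with $x+k+\frac12$ unless $2k+1=u-1$.

After time 0, each prescribed site has exactly one occupied parent. So does each site within $u/2-1$ of $x$ at time $u$. It therefore suffices to require $U(x,0)<f(x)$, $U<p_1$ at the other prescribed sites, and $U\ge p$ on the rest of the box.

For (4), take $u=u_n$ and split $Q$ into residue classes modulo $2u+1$. Within one class the events $\mathcal E(x,u)$ are independent. Take the geometric mean of the resulting $2u+1$ bounds, and use $(1-v)^a\le1-av$ for $a,v\in[0,1]$. This gives (4) with $\gamma_n=\rho^{u(2u+1)}/(8u+4)$. ∎

**Lemma 4.** *For finite $f$, $\gamma\in(0,\rho]$ and any $n$, both $E_f\langle f_t,\gamma\rangle$ and $P_f(f_t\text{ has no $n$-seed})$ tend to $q(f)$. In $\mathcal A$, $q(\sigma_n)\to0$ as $n\to\infty$.*

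*Proof.* While $\sum_xf_t(x)$ is bounded, the probability of dying in the next step is bounded below. So almost surely either the chain dies or $\sum_xf_t(x)\to\infty$. This gives the first limit, and (4) gives the second.

Start $g_t$ from the constant field $\rho$, and let $g_\infty$ be a subsequential limit in law along even times. It is translation invariant, and (1) gives $q(f)=E\langle f,g_\infty\rangle$. A stationary nonnegative sequence almost surely either vanishes or has infinite sum. Hence
$$\eta_n:=E[\langle\sigma_n,g_\infty\rangle;\ g_\infty\ne0]\to0 .$$
By (2), every finite $f$ with an $n$-seed satisfies $|q(f)-P(g_\infty=0)|\le\eta_n$.

On survival, $q(f_t)\to0$ by Lévy's zero–one law. Also, the probability that $f_t$ is nonzero and has no $n$-seed tends to zero. So in $\mathcal A$ there are finite fields with an $n$-seed and arbitrarily small $q$. It follows that $P(g_\infty=0)\le\eta_n$ for every $n$. Thus $P(g_\infty=0)=0$ and $q(\sigma_n)=\eta_n$. ∎

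From here on we fix a point of $\mathcal A$. The next step uses (3) to compare the size of a cluster at time $2t$ with the size of the difference set of two independent clusters at time $t$.

**Lemma 5.** *There is $n_0$ such that, for infinitely many $t$,*
$$P_{\sigma_{n_0}}\bigl(\operatorname{supp}f_t\not\subset[-t^{0.9},t^{0.9}]\bigr)\ge t^{-0.1}.$$

*Proof.* Let $\delta=10^{-4}$ and choose $n=n_0$ with $q(\sigma_n)<\delta$. Start from $\sigma_n$ and put
$$S=\operatorname{supp}f_t,\qquad V(t)=E\,\Phi(f_t,\sigma_n).$$
Then $V(t)\le E|S+\{-n,\dots,n\}|$. Moreover $V(t)\to\infty$, because Lemma 4 and (2) give $\liminf V(t)\ge(1-\delta)\Phi(\sigma_N,\sigma_n)$ for every $N$.

Let $N$ be large, depending on $n$ and the parameters. Choose $d\geq1$ such that, for all $t\ge d$, $f_t$ has an $N$-seed with probability at least $1-\delta$. We claim that for $t\ge d$,
$$V(t+d)\le(1+\delta)V(t)\quad\Longrightarrow\quad V(2t+u_{2n})\ge2(1-48\delta)V(t)-N.\tag{5}$$

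Put $I_i=[iN,(i+1)N)$, $S_i=S\cap I_i$ and $\tilde S_i=S_i+\{-n,\dots,n\}$. Let $X$ be the set of $i$ with $|\tilde S_i|\ge0.9N$, and define
$$Y=N\,E|X|,\qquad Z=E\sum_{i\notin X}|\tilde S_i| .$$
Since $|\tilde S_i|\le N+2n$, for large $N$ we have
$$Y+Z\ge(1-\delta)V(t).\tag{6}$$

Let $b$ be the smallest nonzero number among $p_1,p_2$, and let $\lambda=\kappa\rho b$. An $N$-seed at any site of $I_i$ covers $I_i$. So (3) and (2) give
$$V(t+d)\ge(1-\delta)E\,\Phi(f_t,\sigma_N)\ge(1-\delta)\,E\sum_iN\bigl(1-(1-\lambda)^{|S_i|}\bigr).$$
Choose $j_0$ with $(1-\lambda)^{j_0}\le\delta$. If $|S_i|\ge j_0$, the $i$-th term is at least $(1-\delta)N$. If $1\le|S_i|<j_0$ and $N$ is large, then $i\notin X$ and the term is at least $\lambda N\ge2|\tilde S_i|$. Therefore
$$V(t+d)\ge(1-\delta)^2\bigl(Y+\tfrac{10}9Z\bigr).$$
Under the hypothesis of (5), this gives $Y+\frac{10}9Z\le(1+4\delta)V(t)$. Together with (6), it yields
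$$Y\ge(1-46\delta)V(t).\tag{7}$$

Now take an independent copy $f'_t$, with corresponding sets $S'$, $\tilde S'_j$ and $X'$. Consider the integers
$$y\in(i-j)N+[-N/2,N/2),\qquad i\in X,\ j\in X'.$$
There are $N|X-X'|$ of them. For each, $\tilde S_i$ and $\tilde S'_j+y$ lie in a common interval of at most $1.5N+2n+1$ sites, so they share at least $N/4$ sites. Hence at least $N/(8n+4)$ points $x\in S$ are within $2n$ of $S'+y$.

Keep a fixed fraction of these points, at mutual distances greater than $2u_{2n}$. The events $\mathcal E(x,u_{2n})$, applied from time $t$, are conditionally independent, with probabilities bounded below independently of $N$. Each one that occurs produces a separate site where $f_{t+u_{2n}}=p_1$ and $(f'_t)^y\ge b$. The corresponding factor of the pairing has modulus at most $1-\lambda$. So for large $N$, the conditional mean of $|\langle f_{t+u_{2n}},(f'_t)^y\rangle|$ is at most $\delta$.

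Nonempty finite sets of integers satisfy $|X-X'|\ge|X|+|X'|-1$. Also $X\neq\emptyset$ whenever $f_t$ has an $N$-seed. By (3),
$$V(2t+u_{2n})\ge(1-\delta)N\,E|X-X'|\ge(1-\delta)\bigl(2(1-\delta)Y-N\bigr).$$
With (7), this proves (5).

Suppose that $V(t)=o(t^{0.95})$. Then there are arbitrarily large $t$ with $V(s)\le(s/t)^{0.95}V(t)$ for all $s\ge t$. For large such $t$ the hypothesis of (5) holds. Its conclusion fails, because $2^{0.95}<2(1-48\delta)$ and $V(t)\to\infty$. Hence $V(t)\ge ct^{0.95}$ for infinitely many $t$. The lemma now follows from
$$V(t)\le2t^{0.9}+2n+1+(t+4n+1)\,P\bigl(S\not\subset[-t^{0.9},t^{0.9}]\bigr).\qquad∎$$

We next choose the scale of the block construction. Fix an integer $k>400$, then an integer $M\ge16k$, then $\varepsilon\in(0,1/100)$, such that
$$64(1+2k^{3/2})(\varepsilon+100/k^2)+\varepsilon\le1/20,\tag{8}$$
$$2048k^2/M+256M\varepsilon+64(1+258M)(\varepsilon+16/M^2)+\varepsilon<10^{-10}.\tag{9}$$
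These are absolute constants. Choose $n$ with $q(\sigma_n)<\varepsilon$. From now on "seed" means $n$-seed, and the chain starts from $\sigma_n$ unless stated otherwise. By Lemma 4 there is an even $t_0\geq2$ such that
$$P(f_t\text{ has no seed})\le\varepsilon,\qquad E\langle f_t,\gamma_n\rangle\le\varepsilon\qquad(t\ge t_0).\tag{10}$$

For $\ell>n$, let $e(\ell)$ be the first time the support leaves $[-\ell,\ell]$, and put
$$T(\ell)=\min\{t:P(e(\ell)\le t)\ge1/2\}.$$
This is finite and nondecreasing in $\ell$, and $T(\ell)\ge2(\ell-n)$.

**Lemma 6.** *There are arbitrarily large integers $L$ such that*
$$T(L)\le k^{3/2}T(L/k)\qquad\text{and}\qquad P\bigl(e(2kL)\le2T(L)\bigr)\le1/10 .$$

*Proof.* Take $t$ as in Lemma 5 and $\ell=t^{0.9}/2$. Suppose the current field is nonzero and supported in $[-\ell,\ell]$. By Lemma 3, with probability at least $c$ it has an $n_0$-seed at a site of $[-\ell,\ell]$ after $u_{n_0}$ steps. By Lemmas 2(ii) and 5, the support then leaves $[-\ell,\ell]$ within $t$ more steps with probability at least $t^{-0.1}$. Repeating this trial gives $P(e(\ell)>Ct^{1.1})\le\varepsilon+1/4$. So $T(\ell)\le C\ell^{11/9}$ for arbitrarily large $\ell$.

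Put $r_j=T(k^j)/T(k^{j-1})$. Since $11/9<3/2$, we have $r_j\le k^{3/2}$ for infinitely many $j$. Suppose that every large such $j$ had $r_{j+1}<k^{1/2}$. By induction all later ratios would be below $k^{1/2}$, contradicting $T(\ell)\ge2(\ell-n)$. Hence arbitrarily large $L=k^j$ satisfy the first assertion together with $T(kL)>20T(L)$.

Suppose the second assertion fails for such an $L$. By Lemma 2(ii), any finite field with a seed in $[-kL,kL]$ then leaves that interval within $2T(L)$ steps with probability greater than $1/10$. Ten successive trials and (10) give
$$P\bigl(e(kL)>20T(L)\bigr)\le0.9^{10}+10\varepsilon<1/2 .$$
This contradicts $T(kL)>20T(L)$. ∎

Our pruned processes are built from one operation, an *$\ell$-move with deadline $s\ge t_0$*. Start from $\sigma_n^x$. Run the automaton until there is a seed at distance greater than $\ell$ from $x$, but for at most $s$ steps. Then pick one of the seeds present uniformly at random, at $y$ say, and replace the field by $\sigma_n^y$. Give up if the support leaves $[x-2\ell,x+2\ell]$ during the move, or if there is no seed at its end.

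The *displacement* of the move is $y-x$, or 0 if we give up. It is symmetric and bounded by $2\ell$. For $x=0$, the move lasts at least $\min(s,e(\ell))$ steps.

For large $\ell$,
$$P\bigl(e(2\ell)<\infty\text{ and no seed appears outside }[-\ell,\ell]\text{ before }e(2\ell)\bigr)\le\varepsilon.\tag{11}$$
Indeed, the stopping times $e(\ell+ju_n)$, $0\le j\le\ell/u_n$, are more than $u_n$ apart. At each of them Lemma 3 gives a conditional probability at least $c$ of such a seed $u_n$ steps later. By (10) and (11), a move gives up with probability at most $2\varepsilon$.

A sequence of moves holds a seed in place with diffusive accuracy.

**Lemma 7.** *Let $\ell$ be large, $s\ge t_0$ and $r\ge4\ell$. There is a pruned process started from $\sigma_n$ and confined to $[-r,r]$ which at time $s$ is a translate of $\sigma_n$, except with probability at most*
$$64\,\bigl(1+s/T(\ell)\bigr)\bigl(\varepsilon+\ell^2/r^2\bigr).$$

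*Proof.* Make successive $\ell$-moves, and give up also if the chosen seed leaves $[-r/2,r/2]$. When $s'$ steps remain, use the deadline $\min(T(\ell),s'-t_0)$ if $s'>2t_0$, and $s'$ otherwise. All deadlines are at least $t_0$. In the second case the move runs to its deadline, since $\ell$ is large.

Each move reaches its deadline with conditional probability at least $1/2$, and at most $s/T(\ell)+2$ moves can do so. The expected number $\bar N$ of moves is therefore at most $2s/T(\ell)+4$. The probability that some move gives up is at most $2\varepsilon\bar N$. The sums of the displacements form a martingale, so by Doob's inequality they leave $[-r/2,r/2]$ with probability at most $16\ell^2\bar N/r^2$. ∎

Such estimates transfer to the true automaton as follows. Put $\Delta=n+t_0+u_n$, and let $f$ have seeds at $x_1,\dots,x_j$. Suppose there are pruned processes started from the $\sigma_n^{x_i}$ and confined to intervals more than $\Delta$ apart. Suppose also that, with probability at least $1-\eta$, the $i$-th of them equals $\sigma_n^y$ at time $s$ for some $y$ in a bounded interval $J_i$. Then
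$$P_f\Bigl(f_{s+t_0+u_n}\text{ has no seed within }\Delta\text{ of }\bigcup_iJ_i\Bigr)\le(\eta+\varepsilon)^j.\tag{12}$$
To see this, let $Q$ be the $\Delta$-neighbourhood of $\bigcup J_i$, and continue each pruned process for $t_0$ steps without replacements. By (10), $E\langle h^i_{s+t_0},\gamma_n1_Q\rangle\le\eta+\varepsilon$. Now apply Lemma 2(i) and (4).

We can now prove the finite-size criterion.

**Lemma 8.** *There are an integer $R$ and an even integer $T_*$ such that the following holds on a neighbourhood in $\Sigma$ of the given point of $\mathcal A$. Put $Q_i=[(i-1)R,(i+1)R)$. Let $\Lambda$ be a finite set of integers of equal parity, and suppose that $f$ has a seed within $2R$ of $iR$ for each $i\in\Lambda$. Then*
$$P_f\Bigl(f_{T_*}\text{ has no seed in }\bigcup_{i\in\Lambda}Q_i\Bigr)\le100^{-|\Lambda|}.$$

*Proof.* Take a large $L$ from Lemma 6 and put $T_1=2T(L)$.

*The cluster is wide.* Apply Lemma 7 with $\ell=L/k$ and $r=L/10$, followed by (12) with $j=1$. By (8), any field $f$ with a seed at $x$ satisfies
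$$P_f(f_s\text{ has no seed within }L/8\text{ of }x)\le1/20\qquad(T(L)\le s\le T_1).\tag{13}$$
By (11) and the definition of $T(L)$, a seed appears outside $[-L/2,L/2]$ by time $T(L)$ with probability at least $1/2-\varepsilon$. Use (13) from the first such time, and also from time 0. With Lemma 6, this shows that the event
$$\{e(2kL)>T_1,\text{ and $f_{T_1}$ has two seeds at least $L/4$ apart}\}$$
has probability at least $\frac12-\varepsilon-\frac1{20}-\frac1{20}-\frac1{10}\ge\frac14$.

*Width gives drift.* Define a *biased move* to be a $2kL$-move with deadline $T_1$, except that on $\{e(2kL)>T_1\}$ we pick the rightmost seed. By reflection symmetry, the complement of this event contributes zero to the mean displacement. The event itself contributes half the expectation, over that event, of the distance between the extreme seeds. So the mean displacement is at least $L/32$. The displacement is bounded by $4kL$, and the move gives up with probability at most $2\varepsilon$.

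*Drift gives transport.* Put $R=ML$ and start from $\sigma_n^x$ with $-2R\le x\le0$. The case $0\le x\le2R$ is its mirror image. Make biased moves until the seed is at a nonnegative site. Give up if it passes to the left of $-3R$, or if $128M$ moves do not suffice.

A sum of $128M$ independent displacements has mean at least $4R$. By Kolmogorov's inequality, all its partial sums are within $R$ of their means, except with probability $2048k^2/M$. So this stage fails with probability at most $2048k^2/M+256M\varepsilon$. If it succeeds, the seed lies in $[0,R/4]$.

Then hold the seed until time $129MT_1$, using Lemma 7 with $\ell=L$ and $r=R/4$. The whole process is confined to $[-4R,4R]$. It ends with a seed in $[-R/2,R/2]$ except with probability at most $\eta$, where $\eta+\varepsilon<10^{-10}$ by (9).

*Many blocks.* Put $T_*=129MT_1+t_0+u_n$. Some residue class modulo 10 contains at least $|\Lambda|/5$ elements of $\Lambda$. For these, the intervals $iR+[-4R,4R]$ are at least $2R$ apart. Since $R>2\Delta$ for large $L$, inequality (12) gives the bound $10^{-10|\Lambda|/5}=100^{-|\Lambda|}$.

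*Nearby parameters.* Keep $\rho$, $n$, $\gamma_n$, $t_0$ and all the pruning rules fixed. For finite $A$, neither the set $\{F(A)\ge\rho\}$ nor the convex hull of $\operatorname{supp}F(A)$ changes under a small change of parameters, because $p_1>\rho$ and $p_2\ne\rho$. The failure probabilities for the finitely many starting points $x$ are therefore continuous in $(p_1,p_2)$, and so is $E\langle f_{t_0},\gamma_n\rangle$. Apart from Lemmas 1–3, these are the only inputs to the last use of (12). The strict inequality $\eta+\varepsilon<10^{-10}$ thus persists. ∎

In the rest of the argument, all constants are uniform on a small closed rectangle that is a neighbourhood of our point in $\Sigma$.

Let $W^G_j$ be the set reached at level $j$ from $G\subset2\mathbb Z$ in oriented bond percolation with steps $\pm1$ and parameter $9/10$. This parameter is supercritical, and we use the following facts from [4]. There are $a,c,C>0$ such that:

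- $P(W^G\text{ dies out})\le Ce^{-c|G|}$;
- $P(W^0_j\ne\emptyset,\ \max W^0_j<aj)\le Ce^{-cj}$;
- if $W_j^0\ne\emptyset$, it agrees with $W^{2\mathbb Z}_j$ between its extreme points;
- $P(W_j^{2\mathbb Z}\cap\Lambda=\emptyset)=P(W^\Lambda_j=\emptyset)$ for even $j$.

A union bound over the points of $G$ now gives, after adjusting constants,
$$P(W^G_j\cap\Lambda=\emptyset)\le C\bigl(e^{-c|G|}+e^{-c|\Lambda|}\bigr)\tag{14}$$
whenever $j$ is even and $G,\Lambda\subset2\mathbb Z$ lie in a common interval of length $aj$.

Let $G_j$ be the set of $i\equiv j\pmod 2$ for which $f_{jT_*}$ has a seed in $Q_i$. For finite $\Lambda$, Lemma 8 gives
$$P(G_{j+1}\cap\Lambda=\emptyset\mid f_{jT_*})\le100^{-|\Lambda\cap(G_j\pm1)|}\le P(G_j\cap\hat\Lambda=\emptyset\mid G_j).$$
Here $\hat\Lambda$ is the set of sites with an open bond into $\Lambda$ in an independent layer of the percolation. By induction,
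$$P(G_j\cap\Lambda=\emptyset)\le P(W_j^{G_0}\cap\Lambda=\emptyset).$$

Write $G(f)$ for the set of even $i$ such that $f$ has a seed in $Q_i$. The last inequality implies
$$q(f)\le Ce^{-c|G(f)|}.\tag{15}$$
Apply it also to a random subset of $\Lambda$ that keeps each point with probability $\lambda\in(0,1)$. For $G\subset G(f)$, and $G,\Lambda,j$ as in (14), this gives
$$E_f(1-\lambda)^{|G_j\cap\Lambda|}\le C\bigl(e^{-c|G|}+e^{-c\lambda|\Lambda|}\bigr).\tag{16}$$

**Lemma 9.** (i) *For finite $f$, let $\zeta_r$ be the first time at which $f_t=0$ or $|G(f_t)|\ge r$. Then $P_f(\zeta_r>s)\le Ce^{-cs}$ for $s\ge Cr$, uniformly in $f$.*

(ii) *Let $g$ be finite. If $G(f)$ and $G(g)$ each have at least $r$ elements in $[-w,w]$, where $w\geq1$, then $|E_f\langle f_t,g\rangle|\le Ce^{-cr}$ for all $t\ge Cw$.*

*Proof.* (i) We use the usual restart argument (cf. [4]). Call $f$ *$r$-rich* if $G(f)$ has $r$ elements in some interval of length $Kr$. Here the integer $K$ is chosen so that $(1-1/K)^{-2}\le e^{c/2}$, with $c$ as in (16).

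Apply (16) with $\lambda=1/K$, taking for $\Lambda$ the even integers of an enclosing interval of length $2Kr$. By Markov's inequality, an $r$-rich field is $2r$-rich at a prescribed time of order $r$, except with probability $2Ce^{-cr/2}$. Fix $r_0$ such that the sum of these errors over $r=2^ir_0$, $i\ge0$, is less than $1/2$.

An *attempt* starts from a nonzero field at a time $t\ge1$. It first tries to become $r_0$-rich in a fixed number of steps, which has probability at least $c_0>0$ by Lemma 3. It then tries to double its richness repeatedly, and ends at the first failure. After a failure we begin a new attempt, unless the field is zero.

Given the past, an attempt never fails with probability at least $c_0/2$. Its duration $\tau$ satisfies $P(s<\tau<\infty)\le Ce^{-cs}$. So $E[e^{c'\tau};\tau<\infty]\le1-c_0/4$ for small $c'>0$. Summing over the number of attempts shows that the total time $\tau_*$ spent in failed attempts has a bounded exponential moment. Finally, $\zeta_r\le1+\tau_*+Cr$.

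(ii) Write $t=jT_*+u$ with $j$ even and $4R+2\le u<4R+2+2T_*$. Let $\Lambda=G(g)\cap[-w,w]$. For each $i\in G_j\cap\Lambda$, choose a seed $x_i\in Q_i$ of $f_{jT_*}$.

On $\mathcal E(x_i,u)$, applied from time $jT_*$, we have $f_t=p_1$ on $Q_i$. This gives a factor of modulus at most $1-\kappa\rho^2$ in $\langle f_t,g\rangle$. These events have probabilities bounded below, and a fixed fraction of them are independent. So for some fixed $\lambda>0$,
$$E\bigl[\,|\langle f_t,g\rangle|\ \big|\ f_{jT_*}\bigr]\le(1-\lambda)^{|G_j\cap\Lambda|}.$$
Now use (16). ∎

*Proof of (b) and (c).* Let $g$ be finite, shifted by $1/2$ when necessary. We show that
$$E_f\langle f_t,g\rangle\longrightarrow1-\theta(f)\theta(g)\tag{17}$$
for the fields $f=F(\xi_0)$ in question.

Suppose first that $f$ is finite. Run independent chains from $f$ and $g$, and let $\zeta,\zeta'$ be their stopping times from Lemma 9(i), with $r=\lfloor\delta_1t\rfloor$. Choose $\delta_2>0$ small and then $\delta_1>0$ much smaller. Both times are then at most $\delta_2t$, except with probability $Ce^{-ct}$.

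By (1), the left side of (17) equals $E\langle f_s,g_{t-s}\rangle$ with $s=\lfloor t/2\rfloor$. Condition on the two chains up to $\zeta,\zeta'\le\delta_2t$. By the strong Markov property and (1), the conditional expectation is
$$E_{f_\zeta}\langle f_{t-\zeta-\zeta'},\,g_{\zeta'}\rangle .$$
This equals 1 if either stopped field is zero. Otherwise it is $O(e^{-cr})$ by Lemma 9(ii), because both stopped fields are supported within $C+\delta_2t$ of the origin. By (15), $P(f_\zeta\ne0)=\theta(f)+O(e^{-cr})$, and likewise for $g$. This proves (17) with error $Ce^{-ct}$.

Suppose next that $\xi_0$ is Bernoulli. An alternating stretch of $2n+2$ sites in $\xi_0$ gives a seed of $f$. So $G(f)$ has $r$ elements in $[-Cr,Cr]$, except with probability $Ce^{-cr}$. The same argument, with only the $g$-chain stopped, gives the limit $1-\theta(g)$ with averaged error $Ce^{-ct}$.

Finally, suppose that $f=F(A)$ has infinite support. By Lemma 3, $\theta(f)=1$ and $f_{u_n}$ almost surely has infinitely many seeds. Stop the $f$-chain at $u_n$ and the $g$-chain at $\zeta_r$, with $r$ fixed. Letting $t\to\infty$ and then $r\to\infty$ in Lemma 9(ii) gives (17).

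To conclude, expand
$$P(B\subset\xi_t)=E\prod_{x\in B}f_t(x)=(\kappa\rho)^{-|B|}\sum_{S\subset B}(-1)^{|S|}E\langle f_t,\rho1_S\rangle .$$
By (17) this tends to $\theta(f)\nu(B)$, at the stated rates, where
$$\nu(B)=(\kappa\rho)^{-|B|}\sum_{S\subset B}(-1)^{|S|+1}\theta(\rho1_S).$$
These numbers define a law, namely the limit from Bernoulli data. It is stationary because the rule is local. For $B=\{0\}$ we have $\theta(\rho1_B)=\rho\theta$, so $m(\infty)=\theta/\kappa$. ∎

*Proof of (a).* By Lemma 3, a single particle produces any prescribed number of seeded blocks with positive probability. So (15) gives $\theta>0$ throughout our neighbourhood, and $\mathcal A$ is open.

Let $\pi_t$ be the probability that the process started from $\{0\}$ dies exactly at time $t$. It is a polynomial in $(p_1,p_2)$ of degree $O(t^2)$. By Lemma 9(i) and (15), $\pi_t\le Ce^{-ct}$ uniformly on our rectangle.

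The Markov brothers' inequality states that a polynomial $H$ of degree $d$ on an interval of length $l$ satisfies $\sup|H'|\le(2d^2/l)\sup|H|$. Hence every partial derivative of $\pi_t$ is bounded by a power of $t$ times $Ce^{-ct}$. So $\theta=1-\sum_t\pi_t$ is $C^\infty$ on $\mathcal A$.

As a decreasing limit of polynomials, $\theta$ is upper semicontinuous on $\Sigma$. It is therefore also continuous at every point where it vanishes. ∎

We return to the further critical points examined in [3]. By (a) and (b), the relaxation time of $m(t)$ is locally bounded on $\mathcal A$, and no derivative of $m(\infty)$ is singular there. A point that is critical in either sense cannot lie inside the active or chaotic phase. This applies in particular to the onset of damage spreading within $\mathcal A$, which produces no such singularity in the magnetization of a single copy of the automaton.

In summary, survival alone forces exponential relaxation and complete convergence, and the stationary magnetization is continuous on all of $\Sigma$. This includes the diluted XOR line $p_2=0$. On the phase boundary the magnetization tends to zero, but no faster than $1/t$.

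Two questions remain open for $p_2<p_1$. We have not shown that the phase boundary is a single curve. On the frozen side, the proof of (d) gives exponential decay whenever $\chi(t)<1$ for some $t$, but we have not shown that this covers the whole interior of the frozen phase.
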